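\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\newcommand\ex{\mathrm{ex}}
\newcommand\cH{\mathcal H}
\newcommand\cE{\mathcal E}
\newcommand\cR{\mathcal R}
\newcommand\Ein{\mathcal E_{\mathrm{in}}}
\newcommand\Eout{\mathcal E_{\mathrm{out}}}
\def\lf{\lfloor}
\def\rf{\rfloor}

\title{The connected Tur\'an numbers of Berge paths and Berge cycles for every number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest size of a connected $n$-vertex $r$-uniform hypergraph with no Berge path on $k$ vertices was found for large $n$ by Zhao, Gerbner and Zhou when $k\ge 2r+2$, and by Li and Luo when $r+3\le k\le 2r+1$. We determine it for all $r\ge3$ and all $n\ge k\ge r+4$. The answer is the maximum of three expressions, one of which is present only under an arithmetic condition on $n$.

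We also bound the size of a $2$-connected $r$-uniform hypergraph with no Berge cycle of length at least $k$, for all $n\ge k\ge 2r+1$. This bound is attained for every $n$ satisfying the same condition, and for every $n$ above an explicit threshold. Sharp bounds were previously known only for $k\ge 2r+2$ and large $n$.
\end{abstract}

\section{Introduction}

Throughout, $r\ge3$, and an \emph{$r$-graph} is a simple $r$-uniform hypergraph. We write $e(\cH)$ for the number of hyperedges of $\cH$, and $\cH[W]$ for the subhypergraph formed by the hyperedges contained in $W$. A \emph{Berge path on $k$ vertices}, or Berge-$P_k$, is a sequence $v_1,e_1,v_2,\dots,e_{k-1},v_k$ of distinct vertices and hyperedges with $v_i,v_{i+1}\in e_i$. We say that $e_i$ \emph{represents} the pair $v_iv_{i+1}$. Berge cycles are defined in the same way.

The \emph{incidence graph} $I(\cH)$ joins every hyperedge to its vertices, and we call the vertices of $I(\cH)$ \emph{nodes}. The hypergraph $\cH$ is \emph{connected}, or \emph{$2$-connected}, if $I(\cH)$ is. Let $\ex_r^{conn}(n,\textup{Berge-}P_k)$ be the largest size of a connected $n$-vertex $r$-graph with no Berge-$P_k$. Put
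\[
f_r(n,m,s)=\binom{m-s}{r}+(n-m+s)\binom{s}{r-1}.
\]

For graphs, Kopylov sharpened the theorems of Erd\H os and Gallai \cite{ErG} as follows. The extremal graphs for paths were later described in \cite{BGLS}.

\begin{thm}[Kopylov \cite{K}]\label{kop}
Let $n\ge k\ge5$. A connected $n$-vertex graph with no path on $k$ vertices has at most $\max\{f_2(n,k-1,1),f_2(n,k-1,\lf k/2\rf-1)\}$ edges. A $2$-connected $n$-vertex graph with no cycle of length at least $k$ has at most $\max\{f_2(n,k,2),f_2(n,k,\lf (k-1)/2\rf)\}$ edges. Both bounds are sharp.
\end{thm}

For hypergraphs without a connectivity assumption, the Tur\'an number of Berge paths was studied in \cite{GKL,DGMT} and is now known for every $n$; see \cite{CGHMZ}. In the connected case the known formulas require $n$ to be large. Improving the range of $k$ in results of F\"uredi, Kostochka and Luo \cite{FKL2} and of Gy\H ori, Salia and Zamora \cite{GSZ}, Zhao, Gerbner and Zhou obtained the following.

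\begin{thm}[Zhao, Gerbner and Zhou \cite{ZGZ}]\label{zgz}
If $k\ge2r+2$ and $n$ is sufficiently large, then $\ex_r^{conn}(n,\textup{Berge-}P_k)=f_r(n,k-1,\lf k/2\rf-1)$.
\end{thm}

Zhang, Broersma, Gy\H ori, Tompkins and Wang \cite{ZBGTW} studied the range $k\le r+2$ and made a conjecture about longer paths, which was recently confirmed.

\begin{thm}[Li and Luo \cite{LL}]\label{ll}
If $r+3\le k\le2r+1$ and $n\ge\max\{(r-1)^2,\,k-3+2\binom{k-3}{r-1}\}$, then $\ex_r^{conn}(n,\textup{Berge-}P_k)=\binom{k-3}{r}+n-k+3$.
\end{thm}

Our main result covers every $n\ge k$, as Theorem \ref{kop} does. (For $n<k$ the complete $r$-graph is extremal.) Given $k$ and $r$, call $n$ \emph{admissible} if $n-k+2\le r-1$ or $r-1$ divides $n-k+2$, and put
\[
\lambda=\left\lceil\frac{n-k+2}{r-1}\right\rceil .
\]

\begin{thm}\label{main}
Let $r\ge3$ and $n\ge k\ge r+4$. Then $\ex_r^{conn}(n,\textup{Berge-}P_k)=\max\{E_1,E_2,E_3\}$, where
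\[
E_1=\begin{cases}\binom{k-2}{r}+\lambda&\text{if $n$ is admissible,}\\ 0&\text{otherwise,}\end{cases}
\qquad E_2=\binom{k-3}{r}+n-k+3,
\]
and $E_3=f_r(n,k-1,\lf k/2\rf-1)$.
\end{thm}

In particular, for $k\ge r+4$ this identifies exactly the values of $n$ for which the formulas of Theorems \ref{zgz} and \ref{ll} hold. The function is far from monotone: for $r=4$, $k=10$ and $n=11,12,13,14$ its values are $71,40,41,72$.

The lower bounds come from three constructions. For $E_1$, take a complete $r$-graph on $k-2$ vertices. If $n-k+2\le r-1$, add one hyperedge containing all the remaining vertices. Otherwise split the remaining vertices into $(r-1)$-sets and extend each of them to a hyperedge by the same vertex of the clique. A Berge path through two vertices outside the clique then has at most three vertices.

For $E_2$, as in \cite{LL}, take a complete $r$-graph on $k-3$ vertices and attach every other vertex by one hyperedge whose remaining vertices are in the clique. Only the ends of a Berge path can lie outside the clique.

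For $E_3$, let $\cH(n,m,s)$, where $s<m/2$, consist of a complete $r$-graph on $m-s$ vertices, together with all $r$-sets formed by an outside vertex and $r-1$ vertices of a fixed $s$-subset of the clique. It has $f_r(n,m,s)$ hyperedges, no Berge cycle of length at least $m$, and no Berge-$P_{m+1}$. It is connected for $s\ge r-1$ and $2$-connected for $s\ge r$. If $\lf k/2\rf-1<r-1$, then $E_3\le E_2$ and no construction is needed.

\smallskip
We next consider $2$-connected $r$-graphs with no Berge cycle of length at least $k$. For large $n$, the sharp bound $f_r(n,k,\lf(k-1)/2\rf)$ was obtained for $k\ge4r$ in \cite{FKL2} and for $k\ge2r+2$ in \cite{ZGZ}. The paper \cite{FKL2} also gives a bound for every $n$, which is sharp in the wider class of Sperner families. For $r$-graphs we prove the following.

\begin{thm}\label{cyc}
Let $r\ge3$ and $n\ge k\ge2r+1$. If $\cH$ is a $2$-connected $n$-vertex $r$-graph with no Berge cycle of length at least $k$, then
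\[
e(\cH)\le\max\left\{\binom{k-2}{r}+2\lambda,\ f_r\bigl(n,k,\lf(k-1)/2\rf\bigr)\right\}.
\]
The bound is attained whenever $n$ is admissible or the second term is the maximum.
\end{thm}

The second term is the size of $\cH(n,k,\lf(k-1)/2\rf)$. Contrary to a remark in \cite{ZGZ}, this hypergraph is $2$-connected also for $k=2r+1$. For the first term, take a complete $r$-graph on $k-2$ vertices containing $x$ and $x'$. Split the other vertices into $(r-1)$-sets $D$, and add the hyperedges $D\cup\{x\}$ and $D\cup\{x'\}$. If $n-k+2\le r-1$, add instead two hyperedges that contain all the outside vertices.

The proofs count separately the hyperedges inside and outside a longest Berge cycle. For graphs this approach goes back to Bondy \cite{Bo}, and Ma and Ning \cite{MN} combined it with the closure operation of Bondy and Chv\'atal \cite{BC}. Li and Luo \cite{LL} also start from a longest Berge cycle, chosen as ours is. Inside the cycle we use the red-blue graphs of \cite{FKL,GMP}, which are also the basis of \cite{ZGZ}. The new step is a trade-off: many hyperedges outside the cycle force many vertices of small degree on it. We do not use Theorems \ref{zgz} and \ref{ll}.

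Section \ref{s2} treats the hyperedges inside the cycle, and Section \ref{s3} proves the trade-off. Theorems \ref{main} and \ref{cyc} are proved in Sections \ref{s4} and \ref{s5}.

\section{Preliminaries}\label{s2}

From now on we write $f$ for $f_r$. Put
\[
\beta_s=\binom{s}{r-1},\qquad \gamma_s=\max\{s,\beta_s\},\qquad \mu(j)=\max\left\{\binom j2,\binom jr\right\}.
\]
Thus $\gamma_s=s$ for $s\le r$ and $\gamma_s=\beta_s$ for $s\ge r$. By convexity,
\begin{equation}\label{gam}
\binom{i}{r-1}+j\le\gamma_{i+j}.
\end{equation}
We have $\mu(j)=\binom j2$ for $j\le r+2$ and $\mu(j)=\binom jr$ for $j\ge r+2$, so $\mu(j+1)-\mu(j)\ge j$. For $n\ge m$, the function $f(n,m,s)$ is convex in $s$. Finally,
\begin{equation}\label{mono}
\mu(j)+(n-j)\beta_s\le f(n,m,s)\qquad\text{if } s\ge r,\ \ s+1\le j\le m-s,\ \ m\ne2r+1,
\end{equation}
because the left side is nondecreasing for $j\ge s+1$ and equals $f(n,m,s)$ at $j=m-s\ge r+2$.

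A \emph{red-blue graph} is a graph $G$ whose edges are colored red or blue. Let $g_r(G)$ be the number of its blue edges plus the number of its red $r$-cliques. If $G$ has $c$ vertices, its \emph{closure} $\overline G$ is obtained by repeatedly joining nonadjacent vertices whose degree sum is at least $c+1$. Let $\sigma(G)$ be the largest integer $s$ with $1\le s\le c/2$ such that $\overline G$ has at least $s-1$ vertices of degree at most $s$. Parts (i) and (ii) of the next lemma follow the arguments of \cite{BC} and \cite{Ch}.

\begin{lemma}\label{closure}
Let $G$ be a red-blue graph on $c\ge4$ vertices, and let $\sigma=\sigma(G)$.
\begin{enumerate}
\item[(i)] For any $x\neq y$, longest $x$--$y$ paths in $G$ and in $\overline G$ have the same length. If $uv\in E(G)$ and $\overline G-uv$ is Hamiltonian, then so is $G-uv$.
\item[(ii)] If $\sigma<\lf c/2\rf$, then exactly $\sigma-1$ vertices have degree at most $\sigma$ in $\overline G$, and the other vertices form a clique of $\overline G$.
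\item[(iii)] $g_r(G)\le\mu(c)$ and $g_r(G)\le\mu(c+1-\sigma)+(\sigma-1)\gamma_\sigma$.
\item[(iv)] If $3\le\sigma\le r$, then $g_r(G)\le\mu(c-2)+6+\mathbf 1_{\sigma\ge4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to consider one added edge $ab$. Let $p_1\dots p_\ell$ be a path with $a=p_i$ and $b=p_{i+1}$. If $a$ and $b$ have a common neighbor off the path, we insert it between them. Otherwise they send at least $\ell+1$ old edges to the path. Then $ap_j$ and $bp_{j+1}$ are old edges for some $j\in\{1,\dots,\ell-1\}\setminus\{i\}$, and they can replace $ab$ and $p_jp_{j+1}$. For the second statement, the degree sum of $a$ and $b$ is still at least $c$ after deleting $uv$, so adding $ab$ does not affect Hamiltonicity \cite{BC}.

(ii) If $\sigma$ vertices had degree at most $\sigma$, then $\sigma+1$ would contradict the maximality of $\sigma$. Suppose that $a,b$ are nonadjacent in $\overline G$ with $\sigma<d(a)\le d(b)$, and choose such a pair with the largest degree sum. As $d(a)+d(b)\le c$, we have $d(a)\le c/2$, and $b$ has at least $d(a)-1$ non-neighbors. All of them have degree at most $d(a)$. This again contradicts the maximality of $\sigma$.

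(iii) The containment graph between pairs and $r$-sets is biregular, so it has a matching covering its smaller side. A blue edge is never matched to a red clique. Hence $g_r(G)\le\binom c2+\binom cr-\min\{\binom c2,\binom cr\}=\mu(c)$. By \eqref{gam}, deleting a vertex of degree at most $\sigma$ lowers $g_r$ by at most $\gamma_\sigma$. This gives the second bound.

(iv) Since $c\ge2\sigma$, we have $\mu(c-2)-\mu(c+1-\sigma)\ge\sum_{j=\sigma+1}^{2\sigma-3}j=(\sigma-3)(3\sigma-2)/2$. Therefore (iii) gives $g_r(G)\le\mu(c-2)+6+(\sigma-3)(6-\sigma)/2$.
\end{proof}

The following result guarantees a cycle to start from.

\begin{thm}[Ergemlidze et al.\ \cite{EGMSTZ}]\label{egm}
For $r\ge3$, an $n$-vertex $r$-graph with at least $n$ hyperedges contains a Berge cycle of length at least $r+1$.
\end{thm}

Until the end of Section \ref{s3}, let $\cH$ be a connected $n$-vertex $r$-graph with $e(\cH)\ge n$. A hyperedge of a Berge cycle \emph{protrudes} if it is not contained in the vertex set of that cycle. Among the longest Berge cycles, choose $C$ with the fewest protruding hyperedges. Let $Z$ be its vertex set, $c=|Z|\ge r+1$, and $U=V(\cH)\setminus Z$. Orient $C$, write $y^+$ and $y^-$ for the successor and predecessor of $y\in Z$, and call the pairs $yy^+$ the \emph{cycle pairs}.

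Let $\Ein$ consist of the hyperedges of $C$ and the hyperedges contained in $Z$, and let $\Eout$ consist of all the others. A \emph{proper representation} of a graph on $Z$ assigns to its edges distinct members of $\Ein$ containing them, where a protruding hyperedge may be assigned only to the pair it represents in $C$. A path on $Z$ is \emph{proper} if it has a proper representation. By the choice of $C$,
\begin{equation}\label{prot}
\text{a proper representation of a cycle through all of $Z$ uses every protruding hyperedge.}
\end{equation}

We need a version of the red-blue lemma of \cite{FKL,GMP} that respects $C$.

\begin{lemma}\label{match}
Let $\Gamma$ be a graph on $Z$ containing the cycle pairs. There are a red-blue subgraph $G$ of $\Gamma$ containing the cycle pairs, a proper representation $M$ of $G$, and a family $\cR$ of hyperedges contained in $Z$, such that:
\begin{enumerate}
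\item[(i)] $|\Ein|$ equals $|\cR|$ plus the number of blue edges;
\item[(ii)] every edge of $\Gamma$ contained in a member of $\cR$ is a red edge of $G$, and $M$ maps the red edges into $\cR$;
\item[(iii)] for each $g\in\cR$, some proper representation of $G$ avoids $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join each member of $\Ein$ to the edges of $\Gamma$ to which it may be assigned. Using augmenting paths, enlarge the matching given by $C$ to a maximum matching $M$. Let $G$ consist of the pairs covered by $M$, which include the cycle pairs. Let $\cR$ consist of the unmatched hyperedges and those reachable from them by alternating paths. Color a pair red if it is matched into $\cR$, and blue otherwise. Then (i) is immediate. Switching along an alternating path gives (iii), so by \eqref{prot} no member of $\cR$ protrudes. Part (ii) holds because there is no augmenting path.
\end{proof}

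From now on, $G$ and $M$ are given by Lemma \ref{match} for the complete graph $\Gamma$. The members of $\cR$ are then red cliques, so
\begin{equation}\label{inside}
|\Ein|\le g_r(G).
\end{equation}

\begin{lemma}\label{small}
\begin{enumerate}
\item[(i)] If $\sigma(G)=1$, then no hyperedge of $C$ protrudes, and any two vertices of $Z$ are the ends of a Hamiltonian Berge path of $\cH[Z]$.
\item[(ii)] Suppose that $c\ge6$, $\sigma(G)=2$, and $\sigma(G')\le2$ for every red-blue graph $G'$ on $Z$ with $g_r(G')=g_r(G)$. Then some vertex $y$ has degree $2$ in $G$, and no hyperedge other than $h^-=M(yy^-)$ and $h^+=M(yy^+)$ protrudes. Moreover, with $K=Z\setminus\{y\}$, the following holds.
\begin{itemize}
\item[$(*)$] For all distinct $a,a'\in K$, the graph $G[K]+ya+ya'$ has a Hamiltonian $x$--$x'$ path for every pair $\{x,x'\}\ne\{a,a'\}$ in $Z$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
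In (i), $\overline G$ is complete. By Lemma \ref{closure}(i), $G-uv$ is Hamiltonian for every cycle pair $uv$, so by \eqref{prot} nothing protrudes. The same lemma gives the required paths.

In (ii), Lemma \ref{closure}(ii) gives a vertex $y$ of degree $2$ such that $K$ is a clique of $\overline G$. As $|K|\ge5$, the graph $\overline G-uv$ is Hamiltonian for all $u,v\in K$. So, as before, only $h^-$ and $h^+$ can protrude.

Both edges at $y$ are blue. Indeed, if one were red, it would be matched to a red clique through $y$. This clique would have to be $\{y^-,y,y^+\}$, so the other edge would be red and matched to the same set. Hence $G'=G[K]+ya+ya'$, with both new edges blue, satisfies $g_r(G')=g_r(G)$. The vertex $y$ still has degree $2$ in $\overline{G'}$, so $\sigma(G')=2$ and $K$ is a clique of $\overline{G'}$. The paths in $(*)$ clearly exist in $\overline{G'}$, and therefore in $G'$.
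\end{proof}

\section{Hyperedges outside a longest Berge cycle}\label{s3}

For $S\subseteq U$, let $\cE_S$ be the family of members of $\Eout$ contained in $S\cup Z$. Let $s$ be the least integer such that $s\ge r-1$ and
\[
|\cE_S|\le\beta_s|S|\qquad\text{for every }S\subseteq U.
\]
In particular, $|\Eout|\le\beta_s(n-c)$.

A \emph{barrier} consists of positive integers $p,q$ with $p+q=s$ and two distinct $p$-element sets $N,N'\subseteq Z$ with the following property: for all distinct $y\in N$ and $y'\in N'$, every proper $y$--$y'$ path has at most $c-q$ vertices. As $C$ is longest, this property holds if all such $y$ and $y'$ are joined by a Berge path with hyperedges in $\Eout$ and at least $q$ inner vertices, all in $U$.

\begin{lemma}\label{out}
Suppose that $s\ge r$ and there is no barrier. Then $\cH$ is not $2$-connected, $c\ge s+1$, and $\cH$ contains a Berge path on $c+s$ vertices.
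\end{lemma}

\begin{proof}
Let $b=\beta_{s-1}\ge1$, and let $S\subseteq U$ be a minimal set with $|\cE_S|>b|S|$. Then every nonempty $S'\subseteq S$ meets more than $b|S'|$ members of $\cE_S$. By Hall's theorem, even after any one member of $\cE_S$ is set aside, we can give each vertex of $S$ its own $b$ members of $\cE_S$ containing it. Note that $b$ hyperedges through a vertex cover at least $s-1$ other vertices, and $b+1$ such hyperedges cover at least $s$.

A \emph{free path} is a Berge path $Q$ with vertices $u_1,\dots,u_\ell\in S$ and hyperedges in $\cE_S$, together with families $\phi(v)\subseteq\cE_S$ for $v\in(S\setminus V(Q))\cup\{u_1,u_\ell\}$. These families are pairwise disjoint and unused by $Q$. Each $\phi(v)$ consists of $b$ hyperedges containing $v$, except that $|\phi(u_1)|=b+1$ if $\ell=1$. If a member of $\phi(u_\ell)$ contains a vertex of $S\setminus V(Q)$, then it extends $Q$ to a longer free path.

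If some member of $\cE_S$ meets $Z$, call a free path \emph{anchored} when some member of $\phi(u_1)$ meets $Z$. Otherwise all members of $\cE_S$ lie in $S$. In that case fix a shortest path $R_0$ in $I(\cH)$ from $C$ to $S$, and call a free path anchored when $u_1$ is the end of $R_0$. By the first paragraph, there is an anchored free path with one vertex. Let $Q$ be a longest anchored free path.

\smallskip\noindent\textbf{The case $\ell=1$.}
No member of $\phi(u_1)$ lies in $S$, since it would give an anchored extension. So all $b+1$ members meet $Z$. Any extension would now be anchored, so they all lie in $Z\cup\{u_1\}$. If $s=r$, their two traces on $Z$ form a barrier with $q=1$.

If $s>r$, take the $i$ vertices of $Z$ that lie in at least two of these hyperedges. Add one further vertex of $Z$ from each of the $j$ hyperedges that contain one. By \eqref{gam}, $\gamma_{i+j}\ge b+1>\gamma_{s-1}$, so we have chosen at least $s$ vertices. Any two of them are joined to $u_1$ by distinct hyperedges. Thus two distinct $(s-1)$-sets of chosen vertices form a barrier with $q=1$, a contradiction.

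\smallskip\noindent\textbf{The case $\ell\ge2$.}
All members of $\phi(u_\ell)$ lie in $V(Q)\cup Z$. Let $A$ and $A'$ be the sets of vertices of $Z$ covered by $\phi(u_1)$ and by $\phi(u_\ell)$. Suppose first that both are nonempty and $|A\cup A'|\ge2$. The reverse of $Q$ is then anchored, so the members of $\phi(u_1)$ also lie in $V(Q)\cup Z$. Hence $|A|,|A'|\ge s-\ell$.

Moreover, $|A\cup A'|>s-\ell$. Otherwise $T=V(Q)\cup A\cup A'$ has exactly $s$ elements, $\phi(u_1)$ consists of all $r$-subsets of $T$ containing $u_1$, and likewise for $\phi(u_\ell)$. But these two families are disjoint. So with $q=\min\{\ell,s-1\}$ we can choose distinct $(s-q)$-sets $N\subseteq A$ and $N'\subseteq A'$, and they form a barrier.

Therefore, for every longest anchored free path, $A'=\emptyset$ or $A=A'$ is a single vertex. Let $R=v_1,e_1,v_2,\dots$ be the path in $I(\cH)$ that starts at $v_1=u_\ell$, follows $Q$ to $u_1$, and continues to $C$ through a member of $\phi(u_1)$ or along $R_0$. The members of $\phi(v_1)$ are not on $R$, but all their vertices are. If one of them contains $v_2$, we may exchange it with $e_1$, so in that case all vertices of $e_1$ are on $R$ as well.

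Let $X$ consist of $1$ and all $j\ge2$ such that $v_1v_2$ and $v_1v_{j+1}$ can be represented by distinct members of $\phi(v_1)\cup\{e_1\}$. If no member of $\phi(v_1)$ contains $v_2$, then $X$ contains $1$ and $s-1$ further indices. Otherwise $X$ contains an index for each vertex other than $v_1$ covered by $\phi(v_1)\cup\{e_1\}$. In both cases $|X|\ge s$. Put $a=\max X\ge s$. Then $v_1,\dots,v_{a+1}$ form a Berge cycle, so $c\ge s+1$. Following $R$ and then going around $C$ gives a Berge path on at least $c+s$ vertices.

It remains to find a barrier when $\cH$ is $2$-connected. We use the rerouting familiar from the long cycle theorems for $2$-connected graphs; compare \cite{K}. Let $D=\{v_1,e_1,\dots,e_a,v_{a+1}\}\cup\phi(v_1)$. The rest of $R$ is a $D$--$C$ path in $I(\cH)$ starting at $v_{a+1}$. By the augmenting form of Menger's theorem \cite[Section 3.3]{Di}, there are two disjoint $D$--$C$ paths, one starting at $v_{a+1}$ and the other at some node $z$.

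Inside $D$ there is a $z$--$v_{a+1}$ path with at least $s$ hyperedges. If $z\in\{v_1,e_1\}\cup\phi(v_1)$, we simply follow $R$. If $z\in\{v_i,e_i\}$ with $2\le i\le a$, let $j$ be the least element of $X$ with $j\ge i$, and visit
\[
v_i,v_{i-1},\dots,v_1,v_{j+1},v_{j+2},\dots,v_{a+1}.
\]
This uses at least $i+a-j\ge|X|$ hyperedges.

We obtain a path $P$ in $I(\cH)$ between two distinct nodes of $C$. Its inner nodes are in $U\cup\Eout$ and include at least $s$ hyperedges. Each end of $P$ is a vertex of $Z$ or a protruding hyperedge. Replace an end of the second kind by a vertex of its cycle pair, in such a way that we get distinct vertices $y,y'$. A proper $y$--$y'$ path can use a hyperedge that is an end of $P$ only for its first or last pair. So it combines with $P$ into a Berge cycle containing all its hyperedges and at least $s$ more. It therefore has at most $c-s+1$ vertices, and $\{y\},\{y'\}$ form a barrier with $q=s-1$.
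\end{proof}

Suppose that a barrier is given. Call a pair $aa'$ in $Z$ \emph{forbidden} if, for some distinct $y\in N$ and $y'\in N'$, the cycle pairs together with $aa'$ contain a $y$--$y'$ path on more than $c-q$ vertices. By Lemma \ref{closure}(i), no edge of $\overline G$ is forbidden. The count in part (i) below also appears in \cite{LL}.

\begin{lemma}\label{bar}
If $s\ge r$ and there is a barrier, then:
\begin{enumerate}
\item[(i)] $c\ge2s$;
\item[(ii)] $\sigma(G)\ge s$;
\item[(iii)] if $c=2s$, then at least $s-1$ vertices each lie in at least $s-1$ forbidden pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Call two distinct vertices \emph{opposed} if one is in $N$ and the other is in $N'$. Each vertex of $N\cup N'$ is opposed to at least $p$ vertices. Both arcs of $C$ between opposed vertices $y,y'$ have at least $q$ inner vertices. Moreover:
\begin{itemize}
\item[$(\dagger)$] If $a$ is the $(i+1)$-th vertex after $y$, $a'$ is the $(j+1)$-th vertex after $y'$, and $i+j<q$, then $aa'$ is forbidden. The same holds with ``before'' in place of ``after''.
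\end{itemize}
Indeed, go backwards from $y$ to $a'$, jump to $a$, and go forwards to $y'$. This omits $i+j$ vertices.

(i) The set $N\cup N'$ cuts $C$ into arcs. Let $w=|N\cap N'|$. An arc with opposed ends starts at every vertex of $N\cap N'$, at some vertex of $N\setminus N'$, and at some vertex of $N'\setminus N$. Hence
\begin{equation}\label{gaps}
c\ge 2p-w+(w+2)q=2s+w(q-1).
\end{equation}

(ii) Suppose that $\sigma(G)<s$. By (i) and Lemma \ref{closure}(ii), there is a set $Y$ with $|Y|\le s-2$ such that $Z\setminus Y$ is a clique of $\overline G$. Note that $h$ distinct arcs of $d$ vertices each, all inside $Y$, cover at least $h+d-1$ vertices. If every vertex of $N\cup N'$ is followed by $q$ vertices of $Y$, then $|Y|\ge(p+1)+q-1=s$, a contradiction.

So some $y\in N\cup N'$ is followed by $i<q$ vertices of $Y$ and then by a vertex $a\notin Y$. By $(\dagger)$, the $q-i$ vertices following any vertex opposed to $y$ are in $Y$. They are distinct from the $i$ vertices following $y$. Thus $|Y|\ge i+p+(q-i)-1=s-1$, again a contradiction.

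(iii) If $q=1$, then by $(\dagger)$ the successor of each vertex of $N\cup N'$ lies in at least $p=s-1$ forbidden pairs, and we are done. If $q\ge2$, equality in \eqref{gaps} lets us label $C$ as $1,\dots,2s$ with $N=\{1,\dots,p\}$ and $N'=\{s+1,\dots,s+p\}$.

We show that $aa'$ is forbidden whenever $2\le a\le s$ and $s+2\le a'\le2s$. In $(\dagger)$ we may take $i=\max\{0,a-p-1\}$ and $j=\max\{0,a'-s-p-1\}$, both at most $q-1$. This suffices unless $i+j\ge q$. In that case $i,j\ge1$, and we apply the ``before'' version to the vertices $s+1$ and $1$. The two parameters are then $q-1-i$ and $q-1-j$, whose sum is less than $q$.
\end{proof}

We can now prove the trade-off. The case $m=2r+1$ needs a separate count. There the graph bound $f_2(n,m,r)$, which is the value of $g_r$ for an all-blue extremal graph, exceeds $f_r(n,m,r)$ by $\binom r2-1$. (This difference appears to have been overlooked in \cite{ZGZ} for paths with $k=2r+2$.)

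\begin{prop}\label{trade}
Let $n\ge m>c$, and suppose that $\cH$ is $2$-connected or has no Berge-$P_{m+1}$. Then $|\cE_S|\le|S|$ for every $S\subseteq U$, or $e(\cH)\le f(n,m,s')$ for some integer $s'$ with $r\le s'\le(m-1)/2$.
\end{prop}

\begin{proof}
The first alternative says that $s=r-1$, so assume $s\ge r$. If there is a barrier, then $s\le\sigma\le c/2$ for $\sigma=\sigma(G)$. By \eqref{inside} and Lemma \ref{closure}(iii),
\[
e(\cH)\le\mu(c+1-\sigma)+(n-c-1+\sigma)\beta_\sigma .
\]
If there is no barrier, then Lemma \ref{out} gives $s+1\le c\le m-s$, and $e(\cH)\le\mu(c)+(n-c)\beta_s$. In both cases \eqref{mono} finishes the proof unless $m=2r+1$.

Let $m=2r+1$. Then $s=r$, and either $c=r+1$, or $c=2r$ and there is a barrier. Since $f(n,2r+1,r)=r(n-r)+1$, it suffices to show that $|\Ein|\le r(c-r)+1$.

Apply Lemma \ref{match} with $\Gamma$ consisting only of the cycle pairs. Then $|\Ein|$ counts the members of the resulting family $\cR$ and the blue cycle pairs, and no member of $\cR$ contains a blue pair. An $(r+1)$-set $T\subseteq Z$ contains at most $r+1$ of these objects. Indeed, a member of $\cR$ inside $T$ omits a vertex common to all blue pairs inside $T$. So if $T$ contains $0$, $1$, $2$ or more blue pairs, it contains at most $r+1$, $2$, $1$ or $0$ members of $\cR$, respectively. This settles the case $c=r+1$.

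For $c=2r$, take the $r-1$ vertices given by Lemma \ref{bar}(iii). Each of them lies in at most $r$ pairs that are not forbidden, including its two cycle pairs. By Lemma \ref{match}(iii), no member of $\cR$ contains a forbidden pair. So by \eqref{gam} each of these vertices lies in at most $\gamma_r=r$ of our objects. The other $r+1$ vertices contain at most $r+1$ objects, and thus $|\Ein|\le r^2+1$.
\end{proof}

\section{Connected Tur\'an number of Berge paths}\label{s4}

In this section we prove the upper bound in Theorem \ref{main}. Let $\cH$ be a connected $n$-vertex $r$-graph with no Berge-$P_k$, where $n\ge k\ge r+4$. By connectivity, every Berge cycle of $\cH$ has length at most $k-2$. We first describe what happens when this length is reached.

\begin{lemma}\label{pend}
Let $C$ be a Berge cycle of length $k-2$ in $\cH$, and define $Z$, $U$ and $\Eout$ as before.
\begin{enumerate}
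\item[(i)] Every $g\in\Eout$ meets $Z$. If $|g\cap U|\ge2$, then the vertices of $g\cap U$ lie in no other hyperedge.
\item[(ii)] If no hyperedge of $C$ protrudes and any two vertices of $Z$ are the ends of a Hamiltonian Berge path of $\cH[Z]$, then $n$ is admissible and $e(\cH)\le E_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $|g\cap U|\ge2$. A shortest path in $I(\cH)-g$ from $C$ to $g\cap U$ could be continued through $g$ to another vertex of $U$. Together with $C$ this would give a Berge-$P_k$. So there is no such path, and by connectivity $g$ meets $Z$. Thus every hyperedge meets $Z$, and a second hyperedge through a vertex of $g\cap U$ would provide such a path.

(ii) If $|\Eout|=1$, then $|U|\le r-1$ and we are done. Otherwise consider distinct $g,g'\in\Eout$. As there is no Berge-$P_k$, either $g\cap Z=g'\cap Z$ is a single vertex, or $g\cap U=g'\cap U$ is a single vertex. Suppose that the latter happens. Since $|U|\ge2$, some $g''\in\Eout$ contains another vertex of $U$, and comparing $g$ with $g''$ gives $|g|=2$, which is impossible. So every member of $\Eout$ has $r-1$ vertices in $U$. By (i), these sets partition $U$.
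\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $e(\cH)>\max\{E_1,E_2,E_3\}$. In particular, $e(\cH)>E_2\ge n$.

\smallskip\noindent\textbf{Case 1.} $k\ge r+5$.

We use the notation of Sections \ref{s2} and \ref{s3}, and put $t=\lf k/2\rf-1$. If $t\ge r$, then $f(n,k-1,r-1)=\binom{k-r}{r}+n-k+r\le E_2$. So by convexity
\begin{equation}\label{conv}
f(n,k-1,s')\le\max\{E_2,E_3\}\qquad\text{for } r\le s'\le t.
\end{equation}
Proposition \ref{trade} with $m=k-1$ now gives $|\cE_S|\le|S|$ for all $S\subseteq U$. Hence $e(\cH)\le|\Ein|+n-c$. If $c\le k-3$, this is at most $\mu(k-3)+n-k+3=E_2$. Therefore $c=k-2\ge r+3$ and
\begin{equation}\label{big}
|\Ein|\ge\mu(c-1)+2 .
\end{equation}

By Lemmas \ref{small}(i) and \ref{pend}(ii), we have $\sigma(G)\ge2$. If $c=6$, then $r=3$, and Lemma \ref{closure}(iii) gives $|\Ein|\le12$. In that case $e(\cH)\le n+6\le3n-8=E_3$. So $c\ge7$.

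Let $G'$ be any red-blue graph on $Z$ with $g_r(G')=g_r(G)$. If $\sigma(G')>r$, then Lemma \ref{closure}(iii), \eqref{mono} and \eqref{conv} give $e(\cH)\le\max\{E_2,E_3\}$. If $3\le\sigma(G')\le r$, we use Lemma \ref{closure}(iv) and $\mu(c-1)\ge\mu(c-2)+c-2$, noting that $\sigma(G')\ge4$ implies $c\ge8$. This gives $|\Ein|\le\mu(c-1)+1$, contrary to \eqref{big}. Thus Lemma \ref{small}(ii) applies. Let $y,h^-,h^+$ be as in that lemma.

As $\sigma(G)=2$, we have $|\Ein|\le\mu(c-1)+2$, so $e(\cH)>E_2$ forces $|\Eout|=|U|$. By Lemma \ref{pend}(i) and the bound $|\cE_{\{u\}}|\le1$, the sets $g\cap U$ with $g\in\Eout$ are pairwise disjoint. Hence every $u\in U$ has a hyperedge $g_u\subseteq Z\cup\{u\}$ in $\Eout$.

For distinct $u,u'\in U$, no Hamiltonian path of $G$ joins a vertex of $g_u$ to a vertex of $g_{u'}$, as it would give a Berge-$P_k$. By $(*)$, it follows that $r=3$ and $g_u=\{u,y^-,y^+\}$ for every $u\in U$. At most one of $h^-,h^+$ equals $\{y^-,y,y^+\}$, so by symmetry $h^+=\{y,y^+,w\}$ with $w\ne y^-$.

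If $w\in U$, we insert $w$ between $y$ and $y^+$ using $h^+$ and $g_w$, and obtain a longer Berge cycle. If $w\in Z$, then $h^+$ can represent $yw$. Now $(*)$ with $\{a,a'\}=\{y^-,w\}$ gives a Berge path from $y^-$ to $y^+$ through all of $Z$, using only members of $\Ein$. Adding two vertices of $U$ at its ends gives a Berge-$P_k$. Both outcomes are contradictions.

\smallskip\noindent\textbf{Case 2.} $k=r+4$.

Here $E_2=n$. By Lemma \ref{pend}(ii), the next two claims give $e(\cH)\le E_1$, a contradiction.

\begin{clm}
Some set $T$ of $r+2$ vertices contains $r+3$ hyperedges, and $\cH[T]$ has a Hamiltonian Berge cycle.
\end{clm}

\begin{proof}[Proof of Claim]
Let $W$ be a minimal set with $e(\cH[W])>|W|$. Every nonempty $S\subseteq W$ meets more than $|S|$ hyperedges of $\cH[W]$. Consider sequences $e_0,v_1,e_1,\dots,v_p,e_p$ of distinct vertices and hyperedges of $\cH[W]$ with $v_i\in e_{i-1}\cap e_i$, such that the other vertices of $W$ can be matched to other hyperedges of $\cH[W]$ containing them. By Hall's theorem one exists with $p=1$. Take one with $p$ maximum, and let $T=\{v_1,\dots,v_p\}$.

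In any such sequence with vertex set $T$, both end hyperedges lie in $T$, since otherwise the sequence extends. Hence $r+1\le p\le k-1\le2r$. If $v_2\in e_0$, exchanging $e_0$ and $e_1$ shows that $e_1\subseteq T$. So in any case there are at least $r$ indices $j\in\{1,\dots,p-1\}$ such that $j=1$, or $e_0,e_1$ in some order represent $v_1v_2$ and $v_1v_{j+1}$. Symmetrically, there are at least $r$ indices $j$ such that $j=p-1$, or $e_{p-1},e_p$ in some order represent $v_{p-1}v_p$ and $v_jv_p$.

Some $j$ is of both kinds. Then $v_1,\dots,v_j,v_p,\dots,v_{j+1}$ is a Berge cycle that uses all of $e_0,\dots,e_p$ except one hyperedge $g$, which meets $T$. In particular, $p\le r+2$.

For $v\in g\cap T$, start with $g,v$ and go around the cycle in either direction. This gives a sequence of the above kind, so $g$ and both hyperedges of the cycle at $v$ lie in $T$. Since $g$ misses at most two vertices of $T$, all $p+1$ hyperedges lie in $T$ unless $g=T\setminus\{a,a'\}$ with $a,a'$ consecutive on the cycle. In that case exchange $g$ with a hyperedge $g'$ of the cycle whose pair lies in $g$. As $g\ne g'\subseteq T$, the set $g'$ contains $a$ or $a'$, and the same argument applies to it. Thus $T$ contains $p+1$ hyperedges, which forces $p=r+2$.
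\end{proof}

\begin{clm}
Any two vertices $x,x'\in T$ are the ends of a Hamiltonian Berge path of $\cH[T]$.
\end{clm}

\begin{proof}[Proof of Claim]
We have $|T|=p=r+2\ge5$. Let $\Lambda$ be the graph formed by the complements in $T$ of $p+1$ hyperedges of $\cH[T]$. Order $T$ from $x$ to $x'$. By Hall's theorem, this order gives a Berge path if, for every nonempty set $J$ of consecutive pairs, at most $p+1-|J|$ edges of $\Lambda$ meet all members of $J$.

The number of such edges is $0$ if $|J|\ge5$, at most $1$ if $|J|=4$, at most $3$ if $|J|=3$, and at most $4$ if $J$ consists of two disjoint pairs. So there are only two possible obstructions:
\begin{itemize}
\item a consecutive pair meets all edges of $\Lambda$;
\item three consecutive vertices $a,b,d$ are such that $b$ has degree $p-1$ in $\Lambda$ and $ad\in E(\Lambda)$.
\end{itemize}
As $\Lambda$ has $p+1$ edges, at most one pair meets all of them, and at most one vertex has degree $p-1$. Since $p\ge5$, we can always order $T$ so that one prescribed pair is not consecutive. This finishes the proof unless some vertex $b$ has degree $p-1$.

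In that case $\Lambda-b$ has two edges. If they share a vertex $a$, every obstruction involves the pair $ab$, and we avoid this pair. If they are disjoint, no pair meets all edges of $\Lambda$. Then any order works if $b\in\{x,x'\}$. Otherwise we start with $x,b,d$, where $d\notin\{x,x',b\}$ and $xd\notin E(\Lambda)$.
\end{proof}

This completes the proof of Theorem \ref{main}.
\end{proof}

\section{$2$-connected Tur\'an number of long Berge cycles}\label{s5}

\begin{proof}[Proof of Theorem \ref{cyc}]
Put $t=\lf(k-1)/2\rf\ge r$ and $\nu=n-k+3$, and let
\[
E^*=\max\left\{\binom{k-3}{r}+\nu+5,\ f(n,k,r),\ f(n,k,t)\right\}.
\]

\begin{clm}\label{num}
$E^*\le\max\{\binom{k-2}{r}+2\lambda,\ f(n,k,t)\}$.
\end{clm}

\begin{proof}[Proof of Claim]
By convexity $f(n,k,r)\le\max\{f(n,k,2),f(n,k,t)\}$, and $f(n,k,2)\le\binom{k-2}{r}+2\lambda$. It remains to bound the first term of $E^*$. If $k=7$, it equals $n+5\le3n-8=f(n,7,3)$.

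If $k\ge8$, then $k-3\ge r+2$, so $d=\binom{k-3}{r-1}\ge10$. If $\nu+3\le d$, the first term is at most $\binom{k-2}{r}+2$. Otherwise $\nu\ge d-2$. Using $f(n,k,t)\ge t\nu$ and $k\le2t+2$, we get
\[
f(n,k,t)-\nu\ge(t-1)(d-2)\ge\frac{2t-3}{3}\,d+5\ge\frac{k-2-r}{r}\,d+5=\binom{k-3}{r}+5.\qedhere
\]
\end{proof}

Assume now that $e(\cH)>E^*$. We show that $n$ is admissible and $e(\cH)\le\binom{k-2}{r}+2\lambda$.

As $E^*\ge n$, we may use the notation of Sections \ref{s2} and \ref{s3}. Proposition \ref{trade} with $m=k$, together with convexity, gives $e(\cH)\le|\Ein|+n-c$. A vertex of $U$ has two paths to $C$ in $I(\cH)$ that share only this vertex. If $\sigma(G)=1$, these paths and Lemma \ref{small}(i) would give a longer Berge cycle. Hence $\sigma(G)\ge2$.

If $k=7$, then Lemma \ref{closure}(iii) gives $|\Ein|\le c+6$, so $e(\cH)\le n+6\le f(n,7,3)$. Thus $k\ge8$ and $\mu(k-3)=\binom{k-3}{r}$.

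If $c\le k-3$, then $e(\cH)\le\mu(k-3)+\nu$, so $c\ge k-2$. Let $G'$ be any red-blue graph on $Z$ with $g_r(G')=g_r(G)$. If $\sigma(G')>r$, then $e(\cH)\le f(n,k,\sigma(G'))\le E^*$ by Lemma \ref{closure}(iii) and \eqref{mono}. If $3\le\sigma(G')\le r$, then Lemma \ref{closure}(iv) gives
\[
e(\cH)\le\mu(c-2)+7+n-c\le\mu(k-3)+\nu+5\le E^*.
\]
Hence $\sigma(G)=2$ and Lemma \ref{small}(ii) applies. In particular, $|\Ein|\le\mu(c-1)+2$. For $c=k-2$ this gives $e(\cH)\le\mu(k-3)+\nu+1$, so $c=k-1$.

Let $y,K,h^-,h^+$ be as in Lemma \ref{small}(ii), and put $U^*=U\cup\{y\}$ and $\cE^*=\Eout\cup\{h^-,h^+\}$. Then $|U^*|=n-k+2\ge2$ and
\[
e(\cH)\le\binom{k-2}{r}+|\cE^*|.
\]
An \emph{ear} is a Berge path with ends in $K$, with at least one inner vertex, with all inner vertices in $U^*$, and with hyperedges in $\cE^*$. Join two vertices of $U^*$ if they lie in a common member of $\cE^*$, and call the components of this graph \emph{parts}. Ears have the following three properties.
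\begin{enumerate}
\item[(a)] Every ear has exactly one inner vertex.
\item[(b)] Ears in different parts have the same pair of ends.
\item[(c)] If $v\in U^*$ and $v\in e\in\cE^*$, then $v$ and $e$ are consecutive on some ear.
\end{enumerate}
For (a), apply $(*)$ to the pair $\{y,a'\}$. It shows that $G[K]$ has a Hamiltonian $a$--$a'$ path for all distinct $a,a'\in K$. So an ear with two or more inner vertices gives a Berge cycle of length at least $k$.

For (b), suppose that the ends are $\{a,a'\}\ne\{x,x'\}$. Take the path given by $(*)$, replace $a,y,a'$ by the first ear, and close the path with the second ear. This is a Berge cycle of length $k$.

For (c), add to the incidence graph of $\cE^*$ a complete graph on $K$. This clique and the path $y^-,h^-,y,h^+,y^+$ form a $2$-connected subgraph. Every other node has two paths in $I(\cH)$, sharing only that node, to the cycle represented by $M$. As only $h^-$ and $h^+$ can protrude, these paths use only members of $\cE^*$ and end in that subgraph. So the whole graph is $2$-connected, which gives (c).

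By (a) and (c), every member of $\cE^*$ meets $K$, and every vertex of $U^*$ lies in at least two members of $\cE^*$.

\begin{clm}\label{parts}
A part with at least two vertices meets exactly two members of $\cE^*$, and it is contained in both.
\end{clm}

\begin{proof}[Proof of Claim]
We first show that there are no distinct $g,e,g'\in\cE^*$ and distinct $v,v'\in U^*$ with $v\in g\cap e$ and $v'\in e\cap g'$. If there were, then (a) would give $g\cap K=g'\cap K=\{x\}$ for some $x$. Suppose that some $w\in g\setminus\{x\}$ is not in $e$. By (c) there is an ear $x,g,w,g'',x''$, and $g''\notin\{g,e,g'\}$. Then
\[
x'',g'',w,g,v,e,v',g',x
\]
is an ear contradicting (a). So $g\setminus\{x\}\subseteq e$, and likewise $g'\setminus\{x\}\subseteq e$. As $|e\cap U^*|\le r-1$, we get $g=g'$, a contradiction.

Consequently, if $|e\cap U^*|\ge2$, then each vertex of $e\cap U^*$ lies in exactly one other member $g$ of $\cE^*$, and $g$ is the same for all of them. By symmetry $g\cap U^*=e\cap U^*$, and the claim follows.
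\end{proof}

If there is only one part, then $|\cE^*|=2$ and $|U^*|\le r-1$, as required. Otherwise, by (b), all ears have the same ends $a,a'$. No $e\in\cE^*$ contains another vertex of $K$, since by (c) that vertex could replace an end of an ear through $e$. So for each part $D$, the set $D\cup\{a,a'\}$ contains two hyperedges, and hence $|D|\ge r-1\ge2$. By Claim \ref{parts}, every part has exactly $r-1$ vertices and meets exactly two members of $\cE^*$. Thus $n$ is admissible and $|\cE^*|=2\lambda$. Together with Claim \ref{num}, this proves the theorem.
\end{proof}

\section{Concluding remarks}

Theorem \ref{main} does not cover $k\le r+3$. We expect its formula to remain true for $k=r+3$, where it reads $\max\{r+2,n-r+1\}$. By Theorem \ref{ll}, only $n<\max\{(r-1)^2,3r\}$ is open in that case.

For cycles and non-admissible $n$, our proof gives the bound $E^*$. When $r=3$, this equals $\max\{f(n,k,3),f(n,k,\lf(k-1)/2\rf)\}$, which is attained. So for $3$-graphs the $2$-connected problem is solved for all $n\ge k\ge7$. For $r\ge4$ we have not determined the exact value for those non-admissible $n$ at which the first term of $E^*$ is the largest.

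Finally, it was asked in \cite{ZGZ} whether the $2$-connected problem has linear order for every $k\ge5$. Let $5\le k\le2r$ and $t=\lf(k-1)/2\rf$, and suppose that $r-1$ divides $n-2$ and $n\ge2r$. Similarly to a construction in \cite{KLM}, fix two vertices $x,x'$ and split the others into $(r-1)$-sets $D$. In each $D\cup\{x,x'\}$ choose $t$ hyperedges, including $D\cup\{x\}$ and $D\cup\{x'\}$. The result is $2$-connected and has $t(n-2)/(r-1)$ hyperedges, and its Berge cycles have length at most $2t<k$. On the other hand, Proposition \ref{trade} gives the upper bound $n+\mu(k-1)$ for $k\le2r$. So for these $n$ the order is linear, and the maximum is $n+O(1)$ when $k\in\{2r-1,2r\}$. We conjecture that the construction is optimal up to an additive constant for all $5\le k\le2r$.

\end{document}
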